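\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\ini}{\mathcal{H}_{ini}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mi}{\mathrm{i}}

\begin{document}

\title{A Short Proof of the (Un)decidability Theorems\\ for Reachability of Quantum Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Ying asked whether all paths of a quantum automaton lie in a given boolean combination of subspaces eventually, globally, ultimately forever, or infinitely often. They showed that all four questions are undecidable, and that the last three are decidable in the absence of negation. We give a short proof of both results. It assumes only the undecidability of Post's correspondence problem and of halting for 2-counter machines. The decision procedure reduces the automaton modulo a prime and looks for a cycle in the resulting finite graph. It runs in exponential time.
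\end{abstract}

\section{Introduction}

Many correctness requirements on quantum programs and protocols say that every execution reaches, or remains in, some set of states \cite{YF21}. Quantum automata are a basic model in which to study such requirements. At each step one of finitely many unitary operators is applied, and the observable properties of a state are its memberships in subspaces.

Blondel, Jeandel, Koiran and Portier \cite{BJKP05} proved that it is undecidable whether some execution reaches a given subspace. Li and Ying \cite{LY14} then took an arbitrary boolean combination $f$ of subspaces and considered four requirements on all executions:
\begin{itemize}
\item $\F f$: $f$ holds eventually;
\item $\G f$: $f$ holds globally;
\item $\U f$: $f$ holds ultimately forever;
\item $\I f$: $f$ holds infinitely often.
\end{itemize}
They proved that all four are undecidable, and that $\G f$, $\U f$ and $\I f$ are decidable when $f$ has no negation.

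The longest part of their proof concerns $\I f$. It uses the Skolem-Mahler-Lech theorem, a period computed from cyclotomic polynomials, and a procedure that repeatedly refines a finite union of subspaces. The procedure terminates by a descending chain lemma from \cite{LYY14}. Yu \cite{Yu19} extended the decidability results to more general quantum programs, again using the chain lemma and the Skolem-Mahler-Lech theorem. Related algorithms compute the Zariski closure of a matrix group \cite{DJK05} and the smallest finite union of subspaces containing an orbit \cite{BS23}. We need none of these results.

\subsection{Contributions of the paper}
\begin{itemize}
\item For decidability, we write down the relevant finite graph directly. It is the Cayley graph of the operators modulo an odd prime, and each vertex carries the span of the states that arrive there. That $\I f$ can be read off the cycles of a graph of subspaces is an idea of \cite{LY14}. Our graph needs no refinement, period computation or chain lemma, and it handles $\G f$, $\U f$ and $\I f$ in one argument. It also gives an exponential time bound, where \cite{LY14} gives none. The only arithmetic input is a classical lemma of Skolem, which we prove in a few lines.

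\item For undecidability of $\F f$, we store counters in phases, as in \cite{LY14}, but keep two consecutive configurations in the state. The formula $f$ then just says that the second does not follow from the first. This use of a history variable removes the rewriting of the machine, the auxiliary labels and the case analysis of wrong moves. Seven dimensions suffice.

\item For undecidability of $\G f$, $\U f$ and $\I f$ we claim no new idea. We give a condensed form of the reduction of \cite{BJKP05}, with the idle action of \cite{LY14}, so that this part too is proved rather than quoted.
\end{itemize}

\subsection{Organization of the paper}
Sec.~\ref{sec:main} gives the definitions and the two theorems. Undecidability is proved in Sec.~\ref{sec:pcp} for $\G$, $\U$, $\I$ and in Sec.~\ref{sec:minsky} for $\F$. Decidability is proved in Sec.~\ref{sec:dec}, and Sec.~\ref{sec:con} concludes. Appendix A proves Skolem's lemma. Appendix B, which the theorems do not need, puts the formula of Sec.~\ref{sec:minsky} into the special form obtained in \cite{LY14}.

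\section{Basic Definitions and Main Results}\label{sec:main}

\subsection{Formulas over Subspaces}
Let $\hs$ be a finite-dimensional Hilbert space. A \emph{state} is a nonzero vector of $\hs$; normalization will play no role. \emph{Formulas} are built from subspaces of $\hs$ with $\neg$, $\wedge$ and $\vee$, read as complement, intersection and union of sets. The set defined by $f$ is written $\|f\|$. A formula is \emph{positive} if it contains no $\neg$. Distributing $\wedge$ over $\vee$ expresses the set defined by a positive formula as a finite union of subspaces.

\subsection{Reachability of Quantum Automata}
\begin{defn}
A quantum automaton $\A=(\hs,Act,\{U_\alpha\}_{\alpha\in Act},\ini)$ consists of a space $\hs$ as above, a finite nonempty set $Act$ of actions, a unitary operator $U_\alpha$ for each action, and a subspace $\ini$. A path is a sequence of states $\psi_0,\psi_1,\dots$ with $\psi_0\in\ini$ and $\psi_{n+1}=U_{\alpha_n}\psi_n$ for some actions $\alpha_n$.
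\end{defn}

\begin{defn}
A path satisfies $\F f$, $\G f$, $\U f$ or $\I f$ if $\psi_n\in\|f\|$ holds for, respectively, some $n$, all $n$, all large $n$, or infinitely many $n$. For $\Delta\in\{\F,\G,\U,\I\}$, we write $\A\models\Delta f$ if every path satisfies $\Delta f$.
\end{defn}
Note that $\G f$ implies $\U f$, and $\U f$ implies $\I f$.

\subsection{An Illustrative Example}
\begin{exam}{\rm
Take a qubit with $\ini=V_0=\spa\{\ket0\}$, and put $V_1=\spa\{\ket1\}$. Let every action be the bit flip times some diagonal unitary. Then $\G(V_0\vee V_1)$ and $\I V_0$ hold, while $\U V_0$ fails. The span of all reachable states is the whole space, and reveals none of this. The two spans taken at even and at odd times reveal all of it. Sec.~\ref{sec:dec} shows that a similar finite splitting always works.
}\end{exam}

\subsection{Main Theorems}
As in \cite{LY14}, the input consists of $\A$ and $f$. Operators are given as matrices over $\Q(\mi)$. Subspaces are given by projections over $\Q(\mi)$, or equivalently by bases.

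\begin{thm}[Undecidability \cite{LY14}]\label{thm:undec}
For each $\Delta\in\{\F,\G,\U,\I\}$, no algorithm decides whether $\A\models\Delta f$.
\end{thm}

\begin{thm}[Decidability \cite{LY14}]\label{thm:dec}
For each $\Delta\in\{\G,\U,\I\}$, there is an algorithm that decides whether $\A\models\Delta f$ for positive $f$.
\end{thm}

Our reductions have $\dim\ini=1$. They also recover the restricted formulas of \cite{LY14}, namely $f=\neg V$ for $\G$, $\U$, $\I$ and $f=V\wedge\neg W$ for $\F$, where $V$ and $W$ are subspaces.

\section{Relating Quantum Reachability to Post's Problem}\label{sec:pcp}

\subsection{Post's Problem in Matrix Form}
Given pairs $(u_0,v_0),\dots,(u_k,v_k)$ of words over $\{0,1\}$, it is undecidable whether
\begin{equation}\label{eq:pcp}
u_0u_{i_1}\cdots u_{i_n}=v_0v_{i_1}\cdots v_{i_n}
\end{equation}
for some $n\ge0$ and some indices $i_1,\dots,i_n\in\{0,\dots,k\}$. This is Post's problem \cite{Pos46} with the first pair prescribed; the original problem reduces to it by trying each pair in first position.

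We encode words by the rotations
\[
A_0=\frac15\begin{pmatrix}3&-4&0\\4&3&0\\0&0&5\end{pmatrix},\qquad
A_1=\frac15\begin{pmatrix}5&0&0\\0&3&-4\\0&4&3\end{pmatrix}.
\]
For a word $s=s_1\cdots s_n$, put $A_s=A_{s_n}\cdots A_{s_1}$ and $e_s=A_s(0,1,0)^T$. The next lemma is the classical argument for free groups of rotations (cf.\ \cite{Swi58,BJKP05}).

\begin{lem}\label{lem:free}
The vector $e_s$ determines the word $s$.
\end{lem}
\textit{Proof:} Let $r_0=(1,3,0)^T$ and $r_1=(0,1,3)^T$. Modulo $5$, the integer matrices $5A_0$ and $5A_1$ send $(x,y,z)^T$ to $(3x+y)r_0$ and $(3y+z)r_1$, respectively. Both $3x+y$ and $3y+z$ are nonzero modulo $5$ at each of $(0,1,0)^T$, $r_0$ and $r_1$. By induction, if $s$ has length $n\geq1$, then the integer vector $5^ne_s$ is congruent to a nonzero multiple of $r_{s_n}$. So $e_s$ determines the length of $s$, as the least $n\ge 0$ making $5^ne_s$ integral. If $n\geq1$, it also determines the last letter $s_n$. Apply $A_{s_n}^{-1}$ and repeat. $\Box$

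\subsection{Undecidability of $\A\models\G f$, $\A\models\U f$ and $\A\models\I f$}
Let $\hs=\C^3\oplus\C^3$ and $\ini=\spa\{e_{u_0}\oplus e_{v_0}\}$. The operators are $A_{u_i}\oplus A_{v_i}$ for $0\le i\le k$, together with the identity. Put $V=\{x\oplus x\mid x\in\C^3\}$ and $f=\neg V$.

Up to scalars, the reachable states are the vectors $e_u\oplus e_v$, where $u$ and $v$ are the two sides of Eq.~(\ref{eq:pcp}) for some indices. By Lemma~\ref{lem:free}, $V$ is reachable iff Eq.~(\ref{eq:pcp}) has a solution. If there is no solution, then $\G f$, $\U f$ and $\I f$ all hold. If there is one, then a path that enters $V$ and afterwards applies only the identity violates all three. This proves Theorem~\ref{thm:undec} for $\Delta\in\{\G,\U,\I\}$.

\section{Reduction from the Halting Problem for 2-Counter Machines}\label{sec:minsky}

\subsection{2-Counter Minsky Machines}
A machine $\M$ has labels $0,\dots,m$, where $m\geq1$. A configuration is a triple $c=(l,a,b)\in\Z^3$ of a label and two counter values. Each label $l\in\{0,\dots,m-1\}$ carries one instruction, which defines steps $c\to c'$. An instruction on the first counter has one of the forms
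\begin{center}
\begin{tabular}{ll}
\textbf{increment:}& $(l,a,b)\to(l',a+1,b)$;\\
\textbf{test:}& $(l,0,b)\to(l',0,b)$, and $(l,a,b)\to(l'',a-1,b)$ if $a\neq0$,
\end{tabular}
\end{center}
and symmetrically for the second counter. There are no other steps. The computation $c_0\to c_1\to\cdots$ starts at $c_0=(0,0,0)$, so its counters are never negative. It is undecidable whether this computation is finite \cite{Min67}.

\subsection{Encoding Pairs of Configurations into Quantum States}
Let $\zeta=(3+4\mi)/5$. It has modulus $1$. It is not a root of unity, because its minimal polynomial $x^2-\frac65x+1$ is not integral. For configurations $c,c'$, write $(z_0,\dots,z_6)=(0,c,c')$ and put
\[
\ket{c,c'}=(\zeta^{z_0},\dots,\zeta^{z_6})^T\in\C^7.
\]
For an integer $n$, the equation $z_j=z_k+n$ holds iff $\ket{c,c'}$ lies in the subspace $\{x\mid x_j=\zeta^nx_k\}$. The relation $c\to c'$ is a boolean combination of such equations. For instance, the increment above contributes the disjunct
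\[
z_1=z_0+l\ \wedge\ z_4=z_0+l'\ \wedge\ z_5=z_2+1\ \wedge\ z_6=z_3.
\]
Negating this combination, we obtain a formula $f$ such that
\begin{equation}\label{eq:step}
\ket{c,c'}\in\|f\|\quad\text{iff}\quad c\not\to c'.
\end{equation}

\subsection{Undecidability of $\A\models\F f$}
Let $Act=\{-m,\dots,m\}\times\{-2,\dots,2\}^2$. This set contains $c''-c$ whenever $c\to c'\to c''$. For $\delta\in Act$, let $U_\delta$ exchange coordinates $1,2,3$ with coordinates $4,5,6$, and then multiply the last three coordinates by $\zeta^{\delta_1},\zeta^{\delta_2},\zeta^{\delta_3}$. This operator is unitary, and
\[
U_\delta\ket{c,c'}=\ket{c',c+\delta}.
\]
Put $\ini=\spa\{\ket{c_0,c_1}\}$.

Up to a scalar, every path has the form $\ket{d_0,d_1},\ket{d_1,d_2},\dots$ with $d_0=c_0$. If it violates $\F f$, then $d_n\to d_{n+1}$ for all $n$ by Eq.~(\ref{eq:step}), so the computation of $\M$ is infinite. Conversely, if the computation is infinite, then the actions $c_{n+2}-c_n$ produce the path $\ket{c_0,c_1},\ket{c_1,c_2},\dots$, which violates $\F f$. Thus $\A\models\F f$ iff $\M$ halts. The proof of Theorem~\ref{thm:undec} is complete.

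\section{Decidable Results}\label{sec:dec}
Let $f$ be positive, and write $\|f\|=V_1\cup\dots\cup V_m$. We split all coordinates into real and imaginary parts. Then $\hs=\mathbb{R}^d$, each $U_\alpha$ is a rational orthogonal matrix, and $\ini$ and the $V_j$ are \emph{rational} subspaces, meaning that they are spanned by vectors in $\Q^d$.

\subsection{The Automaton Modulo a Prime}
Let $p$ be the least odd prime dividing no denominator in the matrices $U_\alpha$. Let $S$ be the monoid generated by these matrices, and write $\bar g$ for the reduction of $g\in S$ modulo $p$. Each $\bar g$ is invertible, since $g^Tg$ is the identity. Hence $\Gamma=\{\bar g\mid g\in S\}$ is a finite group; we denote its identity by $1$. We regard $\Gamma$ as a directed graph, with an edge $\gamma\to\bar U_\alpha\gamma$ for each action $\alpha$. To each vertex we attach the rational subspace
\[
E_\gamma=\sum_{g\in S,\ \bar g=\gamma}g\,\ini .
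\]
Call $\gamma$ \emph{good} if $E_\gamma\subseteq V_j$ for some $j$, and \emph{bad} otherwise.

By definition, $gE_\gamma\subseteq E_{\bar g\gamma}$ for $g\in S$. Since $g$ is invertible and $\bar g\gamma$ ranges over all of $\Gamma$, all the spaces $E_\gamma$ have the same dimension. Therefore
\begin{equation}\label{eq:move}
gE_\gamma=E_{\bar g\gamma}\qquad(g\in S,\ \gamma\in\Gamma).
\end{equation}

The prime is useful because of the following lemma, which goes back to Skolem \cite{Sko34}. It is proved in Appendix A.

\begin{lem}\label{lem:skolem}
Let $h\in S$ with $\bar h=1$, and let $K,L$ be rational subspaces. If $h^nK\not\subseteq L$ for some $n\geq0$, then $h^nK\not\subseteq L$ for all large $n$.
\end{lem}

It lets us avoid several subspaces at once. This is an elementary counterpart of the known principle that passing to a congruence subgroup makes the Zariski closure of a linear group connected.

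\begin{lem}\label{lem:avoid}
Let $L_1,\dots,L_k$ be rational subspaces, none of which contains $E_\gamma$. Then there are $g\in S$ with $\bar g=\gamma$ and a rational $\psi\in\ini$ such that $g\psi\notin L_1\cup\dots\cup L_k$.
\end{lem}
\textit{Proof:} We first find $g$ with $\bar g=\gamma$ and $g\ini\not\subseteq L_i$ for all $i$, by induction on $k$. The case $k=0$ is trivial. Suppose that $g$ works for $L_1,\dots,L_{k-1}$. By Eq.~(\ref{eq:move}), $gE_1=E_\gamma\not\subseteq L_k$. So there is $h\in S$ with $\bar h=1$ and $gh\ini\not\subseteq L_k$. The condition
\[
h^n\ini\not\subseteq g^{-1}L_i
\]
now holds at $n=0$ if $i<k$, and at $n=1$ if $i=k$. By Lemma~\ref{lem:skolem}, it holds for all $i$ when $n$ is large. For such $n$, the element $gh^n$ works for $L_1,\dots,L_k$.

Given such a $g$, the vector $\psi$ exists because a vector space over $\Q$ is not a finite union of proper subspaces. $\Box$

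\subsection{Decidability of $\A\models\G f$, $\A\models\U f$ and $\A\models\I f$}

\begin{lem}\label{lem:criterion}
\begin{enumerate}
\item $\A\models\G f$ iff $\A\models\U f$ iff every vertex of $\Gamma$ is good.
\item $\A\models\I f$ iff every directed cycle of $\Gamma$ contains a good vertex.
\end{enumerate}
\end{lem}
\textit{Proof:} The actions of a path $\psi_0,\psi_1,\dots$ trace a walk in $\Gamma$ starting at $1$, and $\psi_n$ lies in the space attached to the $n$th vertex of this walk. So the path is in $\|f\|$ whenever the walk is at a good vertex. If all vertices are good, then $\G f$ and $\U f$ hold. If every cycle contains a good vertex, then so do any $|\Gamma|+1$ consecutive positions of the walk, and $\I f$ holds.

For the converses, take a cycle $\gamma_0\to\gamma_1\to\dots\to\gamma_r=\gamma_0$ containing a bad vertex. Let $g_t\in S$ be the product of the operators along its first $t$ edges, and put $h=g_r$. Then $\bar g_t\gamma_0=\gamma_t$ and $\bar h=1$. Consider the finitely many subspaces
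\[
g_t^{-1}V_j\qquad(0\le t<r,\ \gamma_t\text{ bad},\ 1\le j\le m).
\]
None contains $E_{\gamma_0}$, since $g_tE_{\gamma_0}=E_{\gamma_t}$ by Eq.~(\ref{eq:move}). Lemma~\ref{lem:avoid} gives a rational vector $x=g\psi$ outside all of them, with $g\in S$ and $\psi\in\ini$. By Lemma~\ref{lem:skolem} with $K=\spa\{x\}$, the vector $h^nx$ is also outside all of them for large $n$. That is,
\[
g_th^nx\notin\|f\|\quad\text{whenever $\gamma_t$ is bad and $n$ is large.}
\]
Consider the path that goes from $\psi$ to $x$ and then repeats the actions of the cycle forever. From $x$ onwards, its states are the vectors $g_th^nx$. So it violates $\U f$, and hence $\G f$. If the whole cycle is bad, it also violates $\I f$.

This proves 2). It also proves 1), because every vertex lies on a cycle, obtained by repeating a single action. $\Box$

\smallskip
Algorithm~\ref{alg} tests these criteria.

\begin{algorithm}
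\begin{enumerate}
\item Compute $p$ and $\Gamma$. Let $B_1$ be a rational basis of $\ini$, and let $B_\gamma=\emptyset$ for $\gamma\neq1$.
\item While there are $\gamma$, $\alpha$ and $x\in B_\gamma$ with $U_\alpha x\notin\spa\,B_{\bar U_\alpha\gamma}$, add $U_\alpha x$ to $B_{\bar U_\alpha\gamma}$.
\item Delete every vertex $\gamma$ such that $B_\gamma\subseteq V_j$ for some $j$.
\item For $\G$ and $\U$, accept iff no vertex remains. For $\I$, accept iff no directed cycle remains.
\end{enumerate}
\caption{Deciding $\A\models\Delta f$ for positive $f$}\label{alg}
\end{algorithm}

\textit{Correctness of Algorithm~\ref{alg}:} Each $B_\gamma$ remains a linearly independent subset of $E_\gamma$, so step 2) adds at most $d|\Gamma|$ vectors. When it stops, induction on the length of a product $g\in S$ gives $g\ini\subseteq\spa\,B_{\bar g}$. Thus $\spa\,B_\gamma=E_\gamma$, and step 3) deletes exactly the good vertices. Lemma~\ref{lem:criterion} now gives Theorem~\ref{thm:dec}. $\Box$

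\smallskip
The running time is exponential in the input length. Indeed, $p$ is polynomially bounded, $|\Gamma|\le p^{d^2}$, and $m$ is at most exponential. Each stored vector arises from an initial basis vector by at most $d|\Gamma|$ multiplications, so it has at most exponentially many bits.

\section{Conclusion}\label{sec:con}
We have reproved both theorems of Li and Ying by elementary means. A state holding two configurations turns the correctness of a machine step into a boolean formula. Reduction modulo one prime turns the three decidable problems into questions about a finite graph.

The method does not decide $\A\models\F f$ for positive $f$, a question left open in \cite{LY14}, because Lemma~\ref{lem:skolem} does not bound the exceptional values of $n$. With one action, one initial direction and one hyperplane, this question is Skolem's problem for unitary matrices. Skolem's problem is still open in general \cite{LOW26}.

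\section*{Appendix}
\subsection*{A. Proof of Lemma~\ref{lem:skolem}}
The argument is Skolem's method with Strassmann's bound \cite{Str28}, written with polynomials only; compare Hansel \cite{Han86}. Let $\nu$ be the $p$-adic valuation on $\Q$, and let $R$ be the ring of rationals with $\nu\ge0$. Write $h=\mathrm{Id}+pB$, where $B$ has entries in $R$.

By hypothesis, there are integer vectors $v\in K$ and $u\in L^\perp$ such that the sequence $a_n=u^Th^nv$ is not identically zero. It suffices to show that it has finitely many zeros. The binomial theorem gives
\[
a_n=\sum_{k\geq0}c_k\,n(n-1)\cdots(n-k+1),\qquad c_k=\frac{p^k}{k!}\,u^TB^kv .
\]
Since $\nu(k!)\le k/(p-1)\le k/2$, we have $\nu(c_k)\geq k/2$. The $c_k$ are not all zero, so there is a largest index $r$ at which $\nu(c_r)$ is minimal.

Suppose that the sequence has $r+1$ distinct zeros $n_0,\dots,n_r$. Let $N$ be the largest, so that $N\geq r$. The polynomial
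\[
P(z)=\sum_{k=0}^N\frac{c_k}{c_r}\,z(z-1)\cdots(z-k+1)\in R[z]
\]
vanishes at every $n_i$. It is therefore divisible in $R[z]$ by the monic polynomial $\prod_i(z-n_i)$, of degree $r+1$. But by the choice of $r$, the reduction of $P$ modulo $p$ is nonzero of degree $r$. This is a contradiction. $\Box$

\subsection*{B. The Form $f=V\wedge\neg W$}
We use the notation of Sec.~\ref{sec:minsky}. Define the \emph{shape} of a pair $(c,c')$ to be $(l,c'-c)$, where $l$ is the label of $c$. On any path, all pairs up to and including the first one that is not a step have shapes in the finite set
\[
\Sigma=\{0,\dots,m\}\times\{-2m,\dots,2m\}\times\{-3,\dots,3\}^2 .
\]
So we may replace $f$ by any formula that satisfies Eq.~(\ref{eq:step}) for these shapes.

For $\sigma\in\Sigma$, the condition of having shape $\sigma$ is expressed by a subspace $X_\sigma$. For a test instruction, the further condition that the tested counter of $c$ is zero gives a subspace $Z_\sigma\subseteq X_\sigma$. Among the pairs of shape $\sigma$, the steps are either none, all, those with the tested counter zero, or those with it nonzero. In these four cases let $(P_\sigma,Q_\sigma)$ be $(X_\sigma,0)$, $(0,0)$, $(X_\sigma,Z_\sigma)$ and $(Z_\sigma,0)$, respectively. Then we may take
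\[
f=\Big(\bigvee_{\sigma}P_\sigma\Big)\wedge\neg\Big(\bigvee_{\sigma}Q_\sigma\Big).
\]

Finally, put $q=|\Sigma|$, and replace every operator and the initial vector by their $q$th tensor powers. Let $V$ be the kernel of $\bigotimes_\sigma\Pi_\sigma$, where $\Pi_\sigma$ is the projection onto $P_\sigma^\perp$. Then $\psi^{\otimes q}\in V$ iff $\psi\in\bigcup_\sigma P_\sigma$. Define $W$ in the same way from the $Q_\sigma$. The new automaton satisfies $\F(V\wedge\neg W)$ iff $\M$ halts. $\Box$

\end{document}
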